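# Surjectivity for Hamiltonian loop group spaces follows from Kirwan's theorem for $G^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bott, Tolman and Weitsman proved that $H_G^*(X)\to H_G^*(\mu^{-1}(0))$ is onto for every Hamiltonian loop group space $X$ with proper moment map. We give a short proof. Cutting the circle into $n$ arcs gives a finite-dimensional submanifold $Y_n\subset X$. It need not be symplectic, but we show that $G^n\times_G Y_n$ is an ordinary Hamiltonian $G^n$-manifold. The theorem then follows from Kirwan's finite-dimensional theorem, with no further Morse theory.

## 1. Introduction

Homology and cohomology are singular, with rational coefficients.

Let $G$ be a compact Lie group with an invariant inner product on $\mathfrak g$. Let $S^1=\mathbb R/\mathbb Z$ and fix $s>1/2$. Write $LG$ for the group of loops of Sobolev class $s$, and $\mathcal A=L\mathfrak g^*$ for the space of $\mathfrak g$-valued one-forms on $S^1$ of class $s-1$. The group $LG$ acts on $\mathcal A$ by
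$$g\cdot A=\operatorname{Ad}_gA-dg\,g^{-1}.$$

A *Hamiltonian $LG$-space* is a Banach manifold $X$ with a smooth $LG$-action, an invariant closed two-form $\omega$, and a smooth equivariant map $\mu:X\to\mathcal A$. One requires that $\omega$ be weakly nondegenerate, meaning that $\omega(v,\cdot)=0$ implies $v=0$, and that
$$\omega(\lambda\cdot x,w)=\int_{S^1}\langle d\mu(w),\lambda\rangle\qquad(\lambda\in L\mathfrak g,\ w\in T_xX).\tag{1}$$
Here $\lambda\cdot x=\frac{d}{dt}\big|_{0}\exp(t\lambda)x$. Other sign conventions are obtained by inverting group elements or replacing $\omega$ by $-\omega$. We regard $G$ as the subgroup of constant loops and put $Z=\mu^{-1}(0)$.

**Theorem 1** (Bott–Tolman–Weitsman [BTW, Theorem 2]). *If $\mu$ is proper, the restriction $H_G^*(X)\to H_G^*(Z)$ is surjective. In particular, if $0$ is a regular value of $\mu$, the Kirwan map $H_G^*(X)\to H^*(Z/G)$ is surjective.*

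### Previous work

The model for Theorem 1 is the following classical result. For a compact group $K$ we identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product. Moment maps are equivariant and satisfy $\Omega(\zeta\cdot x,w)=\langle d\nu(w),\zeta\rangle$.

**Theorem K** (Kirwan [K]; see Chapter 9 there for noncompact manifolds). *Let $K$ be a compact connected Lie group and $(N,\Omega,\nu)$ a finite-dimensional Hamiltonian $K$-manifold. Suppose $\nu$ is a proper map from $N$ to an open ball about $0$ in $\mathfrak k$. Then $H_K^*(N)\to H_K^*(\nu^{-1}(0))$ is surjective.*

The proof of Theorem 1 in [BTW] passes to the quasi-Hamiltonian space of [AMM], compares $X$ with two path spaces, and approximates one of them by manifolds of broken geodesics. As the authors point out, these manifolds are not symplectic, so Kirwan's results do not apply directly. They therefore prove a quasi-Hamiltonian local normal form and compute Hessians using Jacobi fields. This shows that the energy is minimally degenerate, and they then run Kirwan's degenerate Morse theory on it.

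Harada and Selick [HS] proved a $K$-theoretic version for $s>3/2$, using the same approximations and the same local analysis. Woodward [W] proved a surjectivity theorem for moduli spaces of framed bundles on a surface, using a heat flow. I know of no other approach to the general case of Theorem 1.

### What is new

We reduce Theorem 1 to Theorem K by the following construction. Part (c) is the new point.

**Theorem 2.** *Suppose $\mu$ is proper. For $n\ge1$ there are $G$-invariant subsets $Z\subset Y_n\subset X_n\subset X$ with the following properties.*

*(a) $Y_n$ is a finite-dimensional submanifold of $X$ and a $G$-equivariant retract of $X_n$.*

*(b) Every compact subset of $X$ lies in $X_n$ for all large $n$.*

*(c) With $G$ embedded diagonally in $G^n$, the space $N_n=G^n\times_GY_n$ is a Hamiltonian $G^n$-manifold. Its moment map is a proper map to an open ball about $0$ in $\mathfrak g^n$, with zero level $G^n\times_GZ$.*

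The proof consists of a gauge fixing, one Sobolev inequality, and the computation of the kernel of a two-form. It uses no quasi-Hamiltonian geometry, path space comparisons, Jacobi fields or Hessians, and no result of [BTW].

Sections 2–4 contain the whole argument. The appendices only supply proofs of its two classical inputs, parallel transport and Theorem K. The proof of Theorem K given there uses ordinary Morse–Bott theory, so the theory of minimally degenerate functions is not needed even indirectly.

Several ingredients are borrowed. Subdividing the circle is the classical broken geodesic idea, as in [BTW]. The spaces $N_n$ are modelled on Jeffrey's extended moduli spaces for surfaces with $n$ boundary circles [J]. The space $N_1$ is a variant of a symplectic cross-section of Meinrenken and Woodward [MW]. The two-form in Section 4 is of the minimal coupling type [GS].

## 2. Theorem 2 implies Theorem 1

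**Lemma 3.** *Let $Z\subset X$ be any $G$-spaces. Suppose every compact subset of $X$ lies in an invariant subset $X'\supset Z$ for which $H_G^*(X')\to H_G^*(Z)$ is onto. Then $H_G^*(X)\to H_G^*(Z)$ is onto.*

*Proof.* Over a field, a map is surjective in cohomology if and only if it is injective in homology. Suppose a cycle in $EG\times_GZ$ bounds a chain in $EG\times_GX$. The finitely many simplices of this chain lift to $EG\times X$ and have compact images. So the chain lies in $EG\times_GX'$ for one of the given sets $X'$. Hence the cycle already bounds in $EG\times_GZ$. ∎

*Proof of Theorem 1.* Let $G_0$ be the identity component of $G$. Then $X$ is a Hamiltonian $LG_0$-space with the same moment map, and $H_G^*=(H_{G_0}^*)^{G/G_0}$. Taking invariants under a finite group preserves surjections, so we may assume that $G$ is connected.

For any $G$-space $Y$ there is a natural isomorphism $H^*_{G^n}(G^n\times_GY)\cong H_G^*(Y)$. So by (c), Theorem K applied to $N_n$ says that $H_G^*(Y_n)\to H_G^*(Z)$ is onto. By (a), $H_G^*(X_n)\to H_G^*(Y_n)$ is onto. By (b) and Lemma 3, $H_G^*(X)\to H_G^*(Z)$ is onto.

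If $0$ is a regular value, then (1) shows that $G$ acts on $Z$ with finite stabilizers, so $H_G^*(Z)=H^*(Z/G)$. ∎

## 3. Gauge fixing: parts (a) and (b)

We use the standard properties of parallel transport ([AMM, §8]; see also Appendix A). For $A\in\mathcal A$ there is a unique path $h_A:\mathbb R\to G$, locally of class $H^s$, with
$$h_A(0)=e,\qquad h_A^{-1}dh_A=A.$$
It depends smoothly on $A$ in the $H^s$ topology on each compact interval. Uniqueness gives
$$h_A(t+1)=h_A(1)h_A(t),\qquad h_{g\cdot A}(t)=g(0)\,h_A(t)\,g(t)^{-1}.\tag{2}$$
The integral of $A\in\mathcal A$ over an interval is also well defined, because a primitive of $A$ is locally of class $H^s$ and hence continuous.

Fix $r>0$, independent of $n$, such that $\exp$ is a diffeomorphism from the open ball of radius $r$ in $\mathfrak g$ onto its image. Put
$$K=G^n,\qquad \mathfrak k=\mathfrak g^n,\qquad B=\Big\{\xi\in\mathfrak k:\ \sum_i|\xi_i|^2<r^2\Big\}.$$
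Let $t_i=i/n$ and $I_i=[t_{i-1},t_i]$. Choose smooth real one-forms $\chi_1,\dots,\chi_n$ on $S^1$, with $\chi_i$ supported in the interior of $I_i$ and $\int\chi_i=1$. For $\xi\in\mathfrak k$ put
$$A_\xi=\sum_i\xi_i\chi_i\in\mathcal A.$$
Let $p:\mathcal A\to K$ record the holonomies along the $n$ arcs:
$$p_i(A)=h_A(t_{i-1})^{-1}h_A(t_i).$$
Then $p(A_\xi)=\exp\xi$. Define
$$X_n=\{x\in X:\ p(\mu(x))\in\exp B\},\qquad Y_n=\mu^{-1}\{A_\xi:\ \xi\in B\}.$$
These sets are $G$-invariant, $X_n$ is open, and $Z\subset Y_n\subset X_n$.

Define $\phi:Y_n\to B$ by $\mu(y)=A_{\phi(y)}$, that is, $\phi_i(y)=\int_{I_i}\mu(y)$. This map is $G$-equivariant, and $\phi^{-1}(0)=Z$. It is proper because $\mu$ is.

### Proof of (a)

Let $\Gamma\subset LG$ be the Banach Lie subgroup of loops equal to $e$ at every $t_i$. By (2), $p$ is $\Gamma$-invariant, so $\Gamma$ preserves $X_n$.

Given $x\in X_n$, write $A=\mu(x)$ and $p(A)=\exp\xi$ with $\xi\in B$. The paths $h_A$ and $h_{A_\xi}$ agree at every $t_i$. By (2), the path
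$$\gamma(x)=h_{A_\xi}^{-1}\,h_A$$
is therefore periodic, belongs to $\Gamma$, and satisfies $\gamma(x)\cdot A=A_\xi$. The map $\gamma:X_n\to\Gamma$ is smooth, and $\gamma^{-1}(e)=Y_n$. Again by (2),
$$\gamma(gx)=g\,\gamma(x)\,g^{-1}\quad(g\in G),\qquad\qquad \gamma(gx)=\gamma(x)\,g^{-1}\quad(g\in\Gamma).$$

The first identity shows that $x\mapsto\gamma(x)\cdot x$ is a $G$-equivariant retraction of $X_n$ onto $Y_n$.

The second shows that at $y\in Y_n$ the derivative $d\gamma$ has the continuous right inverse $\lambda\mapsto-\lambda\cdot y$. By the implicit function theorem $Y_n$ is a submanifold, and
$$T_yX=T_yY_n\oplus\{\lambda\cdot y:\ \lambda\in L\mathfrak g,\ \lambda(t_i)=0\text{ for all }i\}.\tag{3}$$
Since $\phi$ is proper, $Y_n$ is locally compact and $\sigma$-compact. Hence it is finite-dimensional and second countable. ∎

### Proof of (b)

Embed $G$ in a unitary group and choose $\sigma$ with $1/2<\sigma<\min(s,1)$. For a matrix-valued function $h$ of class $H^\sigma$ on an interval $[a,b]$,
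$$|h(b)-h(a)|^2\le C\,(b-a)^{2\sigma-1}\int_a^b\!\!\int_a^b\frac{|h(t)-h(u)|^2}{|t-u|^{1+2\sigma}}\,dt\,du.$$
On $[0,1]$ this is the Sobolev embedding $H^\sigma\subset C^0$, applied to $h$ minus its mean. The general case follows by rescaling. Summing over the intervals $I_i$ gives
$$\sum_i|p_i(A)-e|^2=\sum_i|h_A(t_i)-h_A(t_{i-1})|^2\le C\,n^{1-2\sigma}\,\|h_A\|^2_{H^\sigma[0,1]}.$$
As $n\to\infty$, the right side tends to $0$ uniformly on compact subsets of $\mathcal A$. Since $|\log g|\le C'|g-e|$ for $g$ near $e$, so does $\sum_i|\log p_i(A)|^2$. On the image under $\mu$ of a compact set, this sum is therefore less than $r^2$ for all large $n$. ∎

## 4. The symplectic form: part (c)

Write $Y=Y_n$. The manifold $N_n$ is the quotient of $K\times Y$ by the free $G$-action $g(k,y)=(kg^{-1},gy)$, and $K$ acts by left multiplication. Let $\theta=k^{-1}dk$ be the Maurer–Cartan form of $K$. On $K\times Y$ define
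$$\Omega=\omega|_Y-d\langle\phi,\theta\rangle,\qquad\qquad\nu(k,y)=\operatorname{Ad}_k\phi(y).$$
The form $\Omega$ is closed and invariant under both $K$ and $G$. The map $\nu$ descends to a proper $K$-equivariant map $N_n\to B$ with zero level $K\times_GZ$.

We must show that $\nu$ satisfies the moment map equation, and that the kernel of $\Omega$ is exactly the tangent space to the $G$-orbit. Then $\Omega$ descends to a symplectic form on $N_n$ with moment map $\nu$.

By $K$-invariance it suffices to work at a point $(e,y)$. Write $\xi=\phi(y)$. For $(\zeta,v)$ and $(\zeta',w)$ in $\mathfrak k\oplus T_yY$, the Maurer–Cartan equation gives
$$\Omega\big((\zeta,v),(\zeta',w)\big)=\omega(v,w)+\langle\zeta,d\phi(w)\rangle-\langle d\phi(v)+[\zeta,\xi],\zeta'\rangle.$$
For $v=0$ this equals
$$\langle\zeta,\,d\phi(w)+[\zeta',\xi]\rangle=\langle\zeta,\,d\nu(\zeta',w)\rangle,$$
which is the moment map equation.

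The same formula shows that $(\zeta,v)\in\ker\Omega$ if and only if
$$d\phi(v)=-[\zeta,\xi]\tag{4}$$
and
$$\omega(v,w)+\langle\zeta,d\phi(w)\rangle=0\quad\text{for all }w\in T_yY.\tag{5}$$
The vectors tangent to the $G$-orbit are $\big((\eta,\dots,\eta),-\eta\cdot y\big)$ with $\eta\in\mathfrak g$. They satisfy (4) by equivariance of $\phi$, and (5) by (1).

Conversely, suppose that $(\zeta,v)$ satisfies (4) and (5). Extend the left side of (5) to a linear functional on all of $T_yX$:
$$\ell(w)=\omega(v,w)+\sum_i\Big\langle\zeta_i,\int_{I_i}d\mu(w)\Big\rangle.$$
We evaluate $\ell$ on $\lambda\cdot y$ for $\lambda\in L\mathfrak g$. By (4) and the equivariance of $\mu$,
$$d\mu(v)=-\sum_i[\zeta_i,\xi_i]\chi_i,\qquad d\mu(\lambda\cdot y)=\sum_i[\lambda,\xi_i]\chi_i-d\lambda.$$
So (1) gives
$$\ell(\lambda\cdot y)=\sum_i\int_{I_i}\Big(\langle[\zeta_i,\xi_i],\lambda\rangle+\langle\zeta_i,[\lambda,\xi_i]\rangle\Big)\chi_i-\sum_i\langle\zeta_i,\lambda(t_i)-\lambda(t_{i-1})\rangle.$$
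The integrands vanish by invariance of the inner product. With $\zeta_{n+1}=\zeta_1$, we obtain
$$\ell(\lambda\cdot y)=\sum_{i=1}^n\langle\zeta_{i+1}-\zeta_i,\lambda(t_i)\rangle.\tag{6}$$

By (5) and (6), $\ell$ vanishes on both summands of (3). Hence $\ell=0$, and so (6) vanishes for *every* $\lambda\in L\mathfrak g$. The values $\lambda(t_1),\dots,\lambda(t_n)$ are arbitrary, so all the $\zeta_i$ equal a single $\eta\in\mathfrak g$. Now (1) gives
$$0=\ell(w)=\omega(v+\eta\cdot y,\,w)\quad\text{for all }w\in T_yX.$$
By weak nondegeneracy, $v=-\eta\cdot y$. Thus $(\zeta,v)$ is tangent to the $G$-orbit.

This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** Up to the choice of $r$, the manifold $Y_n$ is the broken geodesic space of [BTW], and their energy function is $n|\phi|^2$. On $N_n$ this becomes $n|\nu|^2$, which explains why the energy has the Morse-theoretic properties of the norm-square of a moment map. This identification is not used above.

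## Appendix A. Parallel transport for $s>1/2$

Embed $G$ in a unitary group, and let $I$ be a compact interval containing $0$. Multiplication $H^s\times H^{s-1}\to H^{s-1}$ is continuous for $s>1/2$. Hence
$$(V_Ah)(t)=\int_0^t hA$$
defines a bounded operator on matrix-valued functions of class $H^s$ on $I$. It depends linearly and continuously on $A$. It is compact for smooth $A$, and hence for all $A$ by density.

If $h=V_Ah$, then $h(0)=0$ and $d(hh^*)=h(A+A^*)h^*=0$, so $h=0$. By the Fredholm alternative, $1-V_A$ is invertible. Thus $h_A=(1-V_A)^{-1}e$ is the unique solution of $dh=hA$ with $h(0)=e$, and it depends smoothly on $A$. It takes values in $G$ for smooth $A$, and hence for all $A$ by continuity.

## Appendix B. A Morse–Bott proof of Theorem K

We prove Theorem K in exactly the form used above, including the case where $0$ is a singular value. The method is to measure distance from a generic point near $0$. This idea goes back to Bott's use of generic endpoints [B], and Paradan [P] used such shifts for moment maps.

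Let $T\subset K$ be a maximal torus with Weyl group $W$. Let $r$ be the radius of the ball, and put $N_{<\rho}=\{|\nu|<\rho\}$. We use three standard facts.

**(F1)** For $K$-spaces, $H_K^*=(H_T^*)^W$ naturally. So it suffices to prove surjectivity for $H_T^*$.

**(F2)** (The Atiyah–Bott criterion [AB, §1 and Proposition 13.4].) Let $f$ be a $T$-invariant Morse–Bott function. Suppose each component of its critical set is fixed pointwise by a subtorus that fixes no nonzero vector of the negative normal bundle. If $c<c'$ are regular values and $\{f\le c'\}$ is compact, then $H_T^*(\{f\le c'\})\to H_T^*(\{f\le c\})$ is onto.

**(F3)** Each class in $H_T^*(\nu^{-1}(0))$ extends to $N_{<\varepsilon}$ for some $\varepsilon>0$.

If $0$ is a regular value, (F3) follows from the tubular neighbourhood theorem. In general, $\nu^{-1}(0)$ is locally the product of a Euclidean space and a quadratic cone [SL, §2], so it is locally contractible. In a given degree we may replace $ET$ by a product $E$ of spheres of large odd dimension. Then $E\times_T\nu^{-1}(0)$ is a compact, locally contractible subset of the manifold $E\times_TN$, so it is a retract of a neighbourhood [H, Theorem A.7]. By properness, that neighbourhood contains some $E\times_TN_{<\varepsilon}$.

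**Lemma 4.** *For almost every $a\in\mathfrak t$, the function $f=\frac12|\nu-a|^2$ is Morse–Bott and satisfies the condition on critical components in (F2).*

*Proof.* **Choice of $a$.** Let $S\subset T$ be a subtorus and $F$ a component of its fixed set $N^S$. Then $F$ is a symplectic submanifold, and the orthogonal projection $\operatorname{pr}_{\mathfrak s}\nu$ is constant on $F$. There are countably many pairs $(S,F)$. Almost every element of $\mathfrak s$ *generates* $S$, in the sense that its one-parameter subgroup is dense in $S$. So almost every $a\in\mathfrak t$ has both of the following properties:

- the centralizer of $a$ in $\mathfrak k$ is $\mathfrak t$;
- for every pair $(S,F)$, the vector $\operatorname{pr}_{\mathfrak s}(\nu|_F-a)$ generates $S$.

Fix such an $a$.

**Critical points.** We have $df=\Omega(\kappa,\cdot)$, where $\kappa(x)=(\nu(x)-a)\cdot x$. Let $x$ be a critical point and put $\beta=\nu(x)-a$. Then $\beta\cdot x=0$, so equivariance gives $[\beta,a]=[\beta,\nu(x)]=0$. Hence $\beta\in\mathfrak t$.

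Let $S$ be the identity component of the stabilizer of $x$ in $T$, and let $F$ be the component of $N^S$ through $x$. Then $\beta\in\mathfrak s$, so $\beta$ generates $S$ by the choice of $a$. Thus $T_xF=\ker D$, where $D$ is the operator by which $\beta$ acts on $T_xN$. This operator is skew for an invariant metric.

**The null space of the Hessian.** Let $v$ be a null vector at $x$, and put $\eta=d\nu(v)$. Linearizing $\kappa$ gives
$$\eta\cdot x+Dv=0.$$
Applying $d\nu$ gives $0=[\eta,\nu(x)]+[\beta,\eta]=[\eta,a]$, so $\eta\in\mathfrak t$. Then $D(\eta\cdot x)=0$, so $D^2v=0$. Since $D$ is skew, $Dv=0$, and therefore $\eta\cdot x=0$. Finally $|\eta|^2=\Omega(\eta\cdot x,v)=0$. So the null space lies in $T_xF\cap\ker d\nu$.

**The critical manifold.** The map $\psi=\nu|_F-\nu(x)$ takes values in $\mathfrak m=\mathfrak k^S\cap\mathfrak s^\perp$. Hence
$$f|_F=\tfrac12|\beta|^2+\tfrac12|\psi|^2.\tag{7}$$
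Every point of $\psi^{-1}(0)$ is critical for $f$, because $\beta$ fixes $F$.

We claim that $\psi:F\to\mathfrak m$ is a submersion at $x$. Let $\eta\in\mathfrak m$ be orthogonal to $d\psi(T_xF)$. Then $\eta\cdot x$ lies in $T_xF$ and is $\Omega$-orthogonal to it, so $\eta\cdot x=0$. It follows that $[\eta,a]=[\eta,\nu(x)]-[\eta,\beta]=0$. So $\eta$ lies in $\mathfrak t$ and fixes $x$, which means that $\eta\in\mathfrak s$. Since also $\eta\in\mathfrak s^\perp$, we get $\eta=0$, proving the claim.

Near $x$, the set $\psi^{-1}(0)$ is therefore a manifold of critical points. Its tangent space at $x$ is $T_xF\cap\ker d\nu$, which contains the null space of the Hessian. By the Morse lemma with parameters, it is the whole critical set near $x$, and $f$ is Morse–Bott.

In particular, $\beta$ and the torus $S$ it generates are constant along each critical component. By (7), the Hessian is nonnegative on $T_xF=(T_xN)^S$. So $S$ fixes no nonzero vector of the negative normal bundle. ∎

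*Proof of Theorem K.* Let $0<\rho<r$ and $u\in H_T^*(\nu^{-1}(0))$. By (F3), $u$ extends to $N_{<\varepsilon}$ for some $\varepsilon<\rho$. Choose $a$ as in Lemma 4 with $2|a|<\min(\varepsilon,r-\rho)$. By Sard's theorem, choose
$$b\in(|a|,\ \varepsilon-|a|),\qquad b'\in(\rho+|a|,\ r-|a|)$$
so that $c=b^2/2$ and $c'=b'^2/2$ are regular values of $f$. Then
$$\nu^{-1}(0)\subset\{f\le c\}\subset N_{<\varepsilon}\subset N_{<\rho}\subset\{f\le c'\},$$
and the last set is compact. Restrict the extension of $u$ to $\{f\le c\}$, extend it to $\{f\le c'\}$ by (F2), and restrict it to $N_{<\rho}$.

Thus $H_T^*(N_{<\rho})\to H_T^*(\nu^{-1}(0))$ is onto for every $\rho<r$. Lemma 3 and (F1) complete the proof. ∎
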